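\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J}

\title{A short existence proof for the generalized Jang equation on asymptotically anti-de Sitter initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Meco's theorem on geometric solutions of the generalized Jang equation for asymptotically anti-de Sitter initial data in dimensions $3\le n\le 7$. A single blow-up argument, combined with the strong maximum principle, yields both the gradient estimates and the compactness needed in the construction.
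\end{abstract}

\section{Introduction}

An initial data set $(M,g,K)$ consists of a Riemannian manifold and a symmetric $2$-tensor, with $g$ and $K$ playing the roles of the first and second fundamental forms of a spacelike hypersurface. It is called \emph{asymptotically anti-de Sitter} when it approaches $(\mathbb H^n,b,0)$ at infinity, where $b$ is the hyperbolic metric.

The equation of Jang \cite{Jang} prescribes the mean curvature of a graph in $M\times\R$ in terms of $K$. Schoen and Yau \cite{SY} solved it for three-dimensional asymptotically Euclidean data by taking a limit of solutions of a regularized equation. The limit is a \emph{geometric solution}: a hypersurface made of graphs and cylinders, where the graphs may blow up along marginally trapped surfaces. Eichmair \cite{EPlateau,EReduction} reached dimensions $n\le7$ by replacing their curvature estimates with the theory of almost minimizing boundaries. Hyperboloidal data were treated by Sakovich \cite{Sakovich} and Lundberg \cite{Lundberg}. Almost minimizing boundaries also underlie the recent work of Hirsch, Khuri, Lesourd and Zhang \cite{HKLZ} on singular solutions in higher dimensions.

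Bray and Khuri \cite{BK} generalized the equation to warped products $(M\times\R,g+u^2dt^2)$. In dimension three, Han and Khuri \cite{HK} studied existence and blow-up, and Cha and Khuri \cite{CK} brought the equation to the asymptotically anti-de Sitter setting. Meco \cite[Theorem 5.1]{Meco} then constructed geometric solutions in that setting for $3\le n\le7$. Besides barriers at infinity, his proof uses separate boundary barriers, a global gradient estimate, a differential inequality derived from the Jacobi equation, an interior gradient estimate of Korevaar--Simon type, and the compactness and regularity theory of almost minimizing currents, applied through a Nash embedding.

We reprove this result, Theorem \ref{thm:main} below, with one estimate in place of these five tools. The estimate, Proposition \ref{prop:radius}, says that for $n\le7$ a graph of prescribed mean curvature is a single sheet of bounded curvature at a definite scale, however steep it may be. Limits of graphs can then be taken by the Arzel\`a--Ascoli theorem. By the strong maximum principle, a limit with a vertical tangent contains a whole vertical line. This gives the decomposition into graphs and cylinders. It also gives all the gradient estimates, because a limit of uniformly bounded graphs contains no such line. Apart from textbook elliptic theory, we quote only the classical facts about perimeter minimizing cones in Euclidean space stated in Theorem \ref{thm:classical}. The regularity theory used in the earlier proof rests on the same facts.

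Several ingredients are borrowed. The regularization, the use of barriers with a vertical tangent and the study of blow-up by vertical translation come from \cite{SY}. Our barrier is modelled on that of \cite{EReduction}, and the nearly conformally Euclidean form of the end is already exploited in \cite{Meco}. Extending the normal of a Jang graph to an approximate calibration is taken from \cite[Example A.1]{EPlateau}. The closest precedent for Proposition \ref{prop:radius} is Simon's curvature estimate for minimal graphs with $n\le7$ \cite{Simon}, and our point selection argument is of a standard kind, see White \cite{White}. The treatment of $n=7$ goes back to De Giorgi \cite{DeGiorgi}, see also \cite{Simon} and \cite[Remark 4.1]{EPlateau}. As in Brendle and Wang \cite[Section 2.3]{BW}, the barrier at infinity also serves at the boundary, where it is combined with a rescaled interior estimate.

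One point in the statement needs attention. The theorem in \cite{Meco} is worded for all decay rates $\tau>n/2$, while the barriers there are constructed for $n/2<\tau<n$. We prove it for $0<\tau<n$. For $\tau\ge n$ we obtain every conclusion except the stated decay rate of the solution, and Remark \ref{rem:sharp} shows that this rate is then false in general.

In Section \ref{sec:prelim} we rewrite the equation in a Riemannian product, and in Section \ref{sec:barrier} we give the barrier. Section \ref{sec:reg} contains the main estimate. We use it in Section \ref{sec:bvp} to solve the regularized problem and in Section \ref{sec:geometric} to prove the theorem. Appendix \ref{app} supplies the Bernstein theorem needed for the blow-up.

\section{Preliminaries}
\label{sec:prelim}

We use the following conventions.
\begin{itemize}
\item $M$ is a smooth connected manifold without boundary, of dimension $3\le n\le7$, and $\alpha\in(0,1)$. The coordinate on the second factor of $M\times\R$ is $t$, and $e:=\partial_t$. We write $B_r$ for the ball of radius $r$ about $0$ in $\R^n$.
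\item An open set $E$ is \emph{regular} if $\partial E$ is a $C^2$ hypersurface and $E$ lies locally on one side of it. The mean curvature of $\partial E$ is the tangential divergence of the outward unit normal.
\item The graph $\Gamma(f)$ is oriented as the boundary of $E_f:=\{t>f(x)\}$. A set $E$ is \emph{monotone} if $E+\mu e\subset E$ for all $\mu>0$.
\end{itemize}

In the ball model $b=\rho^{-2}\delta$, where $\rho=(1-|x|^2)/2$. We assume that $M$ has an end identified with $\{0<\rho<\rho_*\}$, and that $M_\sigma:=M\setminus\{\rho\le\sigma\}$ is precompact for $0<\sigma<\rho_*$. Around a point $x_0$ far out in the end we write
\begin{equation}\label{eq:ball}
x=x_0+\lambda y,\qquad \lambda:=\rho(x_0)/4,\qquad y\in B_1 .
\end{equation}
Here $3\lambda\le\rho\le5\lambda$, and $b=(\lambda/\rho)^2|dy|^2$ is uniformly controlled with all its derivatives. The usual weighted H\"older spaces can therefore be described as follows.

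\begin{definition}
A covariant $q$-tensor defined outside a compact set belongs to $C^{l,\alpha}_\tau$ if it is locally $C^{l,\alpha}$ and its components in the coordinates $x$, viewed as functions of $y$, have $C^{l,\alpha}(B_1)$ norm $O(\lambda^{\tau-q})$ as $\lambda\to0$.
\end{definition}

\begin{definition}
Let $\tau>0$, $g\in C^{2,\alpha}_{\rm loc}(M)$ and $K\in C^{1,\alpha}_{\rm loc}(M)$. The data $(M,g,K)$ are \emph{$C^{2,\alpha}_\tau$ asymptotically anti-de Sitter} if $g-b\in C^{2,\alpha}_\tau$ and $K\in C^{1,\alpha}_\tau$. A \emph{warping factor} is a positive function $u\in C^{2,\alpha}_{\rm loc}(M)$ with $u-\rho^{-1}\in C^{2,\alpha}_0$.
\end{definition}

Fix such data with $\tau<n$, and a warping factor $u$. Let $\Gamma$ be a hypersurface in $(M\times\R,g+u^2dt^2)$ with unit normal $\nu$ and mean curvature $H$. The \emph{generalized Jang equation} of \cite{BK}, in the form given in \cite[Section 2]{Meco}, is
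\begin{equation}\label{eq:jang}
H=\tr_\Gamma\overline K,\qquad\text{where}\quad
\tr_\Gamma\overline K:=\tr_\Gamma K+\frac{\nu(u)}u\left(1-\langle\nu,u^{-1}e\rangle^2\right)
\end{equation}
and $K$ is pulled back to $M\times\R$. For $\Gamma=\Gamma(f)$ we put $\J(f):=H-\tr_\Gamma\overline K$, and we write $\J_s$ for this operator with $K$ replaced by $sK$. A cylinder $S\times\R$ has $H=H_S+\nu(u)/u$. Thus it satisfies \eqref{eq:jang} exactly when
\begin{equation}\label{eq:mots}
H_S=\tr_SK\quad\text{in }(M,g).
\end{equation}

The warped metric equals $u^2(\gamma+dt^2)$, where $\gamma:=u^{-2}g$ is the optical metric. We also set $k:=u^{-1}K$. Norms and covariant derivatives on $M$ refer to $\gamma$ from now on.

\begin{lemma}
Let $\widehat H$ be the mean curvature of $\Gamma$ in the product metric $\gamma+dt^2$, and let $X$ be the horizontal part of its unit normal in that metric. Then $u(H-\tr_\Gamma\overline K)=\widehat H-F_K(x,X)$, where
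\begin{equation}\label{eq:F}
F_K(x,X):=\tr_\gamma k-k(X,X)-(n-|X|^2)\,X(\log u).
\end{equation}
\end{lemma}

\begin{proof}
The conformal change gives $uH=\widehat H+nX(\log u)$ and $u\tr_\Gamma K=\tr_\gamma k-k(X,X)$. Moreover $\nu(u)=X(\log u)$ and $1-\langle\nu,u^{-1}e\rangle^2=|X|^2$.
\end{proof}

On $\Gamma(f)$ we have $X=\nabla f/W$ and $\widehat H=\Div X=W^{-1}a^{ij}\nabla_{ij}f$, where $W:=(1+|df|^2)^{1/2}$ and $a^{ij}:=\gamma^{ij}-X^iX^j$. Hence
\begin{equation}\label{eq:operator}
u\J_s(f)=\frac1W\Big(a^{ij}\nabla_{ij}f+(n-1+W^{-2})\langle d\log u,df\rangle\Big)-s\,a^{ij}k_{ij}.
\end{equation}

Since $\gamma=(\rho u)^{-2}\rho^2g$, our assumptions give, in the variable $y$ of \eqref{eq:ball} and as $\lambda\to0$,
\begin{equation}\label{eq:scaled}
\|\rho u-1\|_{C^{2,\alpha}(B_1)}+\|\gamma_{ij}-\delta_{ij}\|_{C^{2,\alpha}(B_1)}\to0,\qquad
\|\lambda k_{ij}\|_{C^{1,\alpha}(B_1)}=O(\lambda^\tau).
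\end{equation}
In particular $d\log(\rho u)$ and the Christoffel symbols of $\gamma$ in the coordinates $x$ are $o(\rho^{-1})$. So as $\rho\to0$,
\begin{equation}\label{eq:asymp}
|d\rho|\to1,\qquad \rho|\nabla^2\rho|\to0,\qquad |\rho\,d\log u+d\rho|\to0,\qquad \rho|k|=O(\rho^\tau).
\end{equation}

\section{A barrier at infinity}
\label{sec:barrier}

For $0\le\rho\le\rho_0$ define
\[
\psi(\rho):=\int_0^\rho\frac{2r^\tau}{\sqrt{\rho_0^{2\tau}-r^{2\tau}}}\,dr .
\]
This function is continuous and increasing, $\psi=O(\rho^{\tau+1})$, and $\psi'\to\infty$ as $\rho\to\rho_0$.

\begin{proposition}\label{prop:barrier}
If $\rho_0$ is small enough, then $\J_s(\psi)<0$ on $\{\rho<\rho_0\}$ for all $|s|\le1$.
\end{proposition}

\begin{proof}
For $f=\psi(\rho)$ we have $W^2=1+\psi'^2|d\rho|^2$ and
\[
a^{ij}\rho_i\rho_j=\frac{|d\rho|^2}{W^2},\qquad
\frac{\rho\psi''}{\psi'}=\tau\Big(1+\frac{\psi'^2}4\Big),\qquad
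\frac{\rho^\tau W}{\psi'}\le\rho_0^\tau\Big(\frac12+|d\rho|\Big).
\]
Insert these and \eqref{eq:asymp} into \eqref{eq:operator}. With errors that tend to zero uniformly as $\rho_0\to0$, we obtain
\begin{align*}
\frac{\rho W}{\psi'}\,u\J_s(\psi)
&=\tau\Big(1+\frac{\psi'^2}4\Big)\frac{|d\rho|^2}{W^2}-(n-1+W^{-2})+o(1)\\
&=(\tau-n)\,W^{-2}+\Big(\frac\tau4-n+1\Big)(1-W^{-2})+o(1).
\end{align*}
The main term is a convex combination of two negative constants.
\end{proof}

We fix such a $\rho_0$ and put $C_0:=1+\sup_M|\tr_gK|$.

\begin{lemma}\label{lem:height}
Suppose that $\Omega$ is open with $\overline{M_{\rho_0}}\subset\Omega\subset M_\sigma$, that $\epsilon>0$ and that $|s|\le1$. If $f\in C^2(\Omega)\cap C^0(\overline\Omega)$ solves
\begin{equation}\label{eq:bvp}
\J_s(f)=\epsilon f\ \text{ in }\Omega,\qquad f=0\ \text{ on }\partial\Omega,
\end{equation}
then $\epsilon|f|\le C_0$ in $\Omega$, and $|f|\le\psi(\rho)-\psi(\sigma)$ in $\Omega\cap\{\rho\le\rho_0\}$.
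\end{lemma}

\begin{proof}
Since $\J_{-s}(-f)=-\J_s(f)$, upper bounds suffice. At a positive maximum of $f$ the equation gives $\epsilon f\le-s\tr_gK\le C_0$.

Suppose that $f-\psi+\psi(\sigma)$ has a positive maximum on $\overline\Omega\cap\{\rho\le\rho_0\}$. At a maximum point $f>0$, so the point is not on $\partial\Omega$. It is not on $\{\rho=\rho_0\}$ either, since $\psi'\to\infty$ there. Hence $df=d\psi$ and $\nabla^2f\le\nabla^2\psi$ at this point, and $0<\epsilon f=\J_s(f)\le\J_s(\psi)<0$, which is absurd.
\end{proof}

\section{Uniform regularity of graphs of prescribed mean curvature}
\label{sec:reg}

This section is local. Let $B\subset\R^n$ be a ball, let $\gamma$ be any metric on $B$ with $\frac12\delta\le\gamma\le2\delta$, and let $F$ be a function on $B\times\R\times B_2$. We call $(\gamma,F)$ \emph{$\Lambda$-bounded} if
\[
\|\gamma\|_{C^{2,\alpha}}+\|F\|_{C^{1,\alpha}}\le\Lambda\qquad\text{and}\qquad\partial_tF\ge0 .
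\]
A \emph{$\Lambda$-solution} is a regular set $E\subset B\times\R$ whose relative boundary satisfies
\begin{equation}\label{eq:pmc}
\widehat H=F(x,t,X)
\end{equation}
in the metric $\gamma+dt^2$, for some $\Lambda$-bounded pair. Magnifying $E$ about $(x_0,t_0)$ by a factor $\lambda^{-1}\ge1$ produces a $\Lambda$-solution again, for the pair
\begin{equation}\label{eq:rescale}
\gamma_{ij}(x_0+\lambda x),\qquad\lambda F(x_0+\lambda x,t_0+\lambda t,X).
\end{equation}

\begin{definition}
The \emph{graphical radius} $r_E(p)$ at $p\in\partial E$ is the supremum of all $r>0$ with the following property. In suitable Euclidean orthonormal coordinates $(y,z)\in\R^n\times\R$ centred at $p$, the cylinder $Q=\{|y|<r,\ |z|<r\}$ lies in $B\times\R$ and
\[
E\cap Q=\{z>h(y)\}\cap Q,\qquad h(0)=0,\quad Dh(0)=0,\quad |D^2h|\le1/r .
\]
\end{definition}

A lower bound for $r_E$ both bounds the curvature and keeps different sheets of $\partial E$ apart.

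For regular sets we write $E_j\to E$ if two conditions hold. Near each point off $\partial E$, the sets $E_j$ and $E$ agree for large $j$. Near each point of $\partial E$, they have the form $\{z>h_j(y)\}$ and $\{z>h(y)\}$ for large $j$, with $h_j\to h$ in $C^3$. This notion does not depend on coordinates, and limits of monotone sets are monotone.

\begin{lemma}\label{lem:compact}
Let $E_j$ be $\Lambda$-solutions whose graphical radii have a positive lower bound on each compact subset of $B\times\R$, uniformly in $j$. Then a subsequence converges to a $\Lambda$-solution $E$ with $C^{3,\alpha}$ boundary, possibly empty, which solves \eqref{eq:pmc} for a limit of the pairs $(\gamma_j,F_j)$. Along it, $r_E(p)\ge\limsup r_{E_j}(p_j)$ whenever $p_j\in\partial E_j$ and $p_j\to p\in B\times\R$.
\end{lemma}

\begin{proof}
For a local graphing function $h$, equation \eqref{eq:pmc} is a uniformly elliptic equation $A^{il}(y,h,Dh)h_{il}=A^0(y,h,Dh)$, with $A^{il}$ and $A^0$ bounded in $C^{1,\alpha}$. As $h$ is bounded in $C^2$, two applications of the interior Schauder estimates \cite[Chapter 6]{GT} bound $h$ in $C^{3,\alpha}$ on the disc of half the radius.

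Pass to a subsequence along which the pairs converge in $C^2_{\rm loc}\times C^1_{\rm loc}$, the sets $\partial E_j$ converge locally in the Hausdorff sense to a closed set $\Gamma$, and the functions $\chi_{E_j}$ converge on a countable dense set. Near a point off $\Gamma$, the $\chi_{E_j}$ are eventually equal to one constant. Let $E$ be the set where this constant is $1$. Near a point of $\Gamma$, the coordinate frames and graphing functions subconverge by Arzel\`a--Ascoli, and the bounds on $D^2h$ persist. A diagonal argument over a countable dense subset of $\Gamma$ finishes the proof.
\end{proof}

\begin{proposition}[Graphical radius estimate]\label{prop:radius}
There is a constant $c=c(n,\alpha,\Lambda)>0$ such that if $f\in C^2(\overline{B_1})$ and $E_f$ is a $\Lambda$-solution, then
\[
r_{E_f}\ge c\,d\quad\text{on }\Gamma(f),\qquad\text{where }d(x,t):=1-|x| .
\]
\end{proposition}

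\begin{proof}
For each $f\in C^2(\overline{B_1})$ the infimum of $r_{E_f}/d$ is positive. Suppose that these infima $\theta_j$ tend to zero along a sequence $f_j$. Choose $p_j\in\Gamma(f_j)$ whose graphical radius $r_j$ is at most $2\theta_jd(p_j)$. At points of $\Gamma(f_j)$ within horizontal distance $d(p_j)/2$ of $p_j$, the graphical radius is at least $\theta_jd(p_j)/2\ge r_j/4$.

Magnify by $r_j^{-1}$ about $p_j$. We get epigraphs $E_j$ with
\[
r_{E_j}(0)=1,\qquad r_{E_j}\ge\tfrac14\ \text{ over }B_{1/(4\theta_j)} .
\]
They are $\Lambda$-solutions, and by \eqref{eq:rescale} their pairs satisfy $\sup|D\gamma_j|+\sup|F_j|\le\Lambda r_j\to0$. By Lemma \ref{lem:compact}, a subsequence converges to a monotone regular set $E\subset\R^{n+1}$ with $0\in\partial E$, and $\gamma_j$ converges to a constant metric $\gamma_\infty$.

We claim that $E$ minimizes perimeter for the flat metric $\gamma_\infty+dt^2$. Extend the outward unit normal of $E_j$ to a vector field $\nu_j$ independent of $t$. Its divergence is the mean curvature of the graph, so $\Div\nu_j\to0$ uniformly. Let $G$ be a set of locally finite perimeter that agrees with $E$ outside a compact set, and let $0\le\varphi\in C^\infty_c(\R^{n+1})$ equal $1$ near that compact set. In the metric $\gamma_j+dt^2$, the divergence theorem gives
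\[
\int_{\partial E_j}\varphi=\int_{E_j}\Div(\varphi\nu_j)=\int_G\Div(\varphi\nu_j)+o(1)\le\int_{\partial^*G}\varphi+o(1),
\]
where $\partial^*G$ is the reduced boundary. The middle equality holds because $\Div(\varphi\nu_j)=d\varphi(\nu_j)+o(1)$, and $\chi_{E_j}\to\chi_G$ in $L^1$ on the support of $d\varphi$. In the limit $\int_{\partial E}\varphi\le\int_{\partial^*G}\varphi$. The two boundaries agree where $\varphi\ne1$, so the claim follows.

By Lemma \ref{lem:bernstein}, $E$ is a half-space. But then $E_j\to E$ forces $r_{E_j}(0)\to\infty$, contradicting $r_{E_j}(0)=1$.
\end{proof}

\begin{lemma}\label{lem:vertical}
Let $E$ be a monotone $\Lambda$-solution with $C^{3,\alpha}$ boundary, and let $V$ be the set of points of $\partial E$ at which $e$ is tangent. Then $V$ is open and closed in $\partial E$, and is a union of vertical lines. The rest of $\partial E$ is the graph of a $C^{3,\alpha}_{\rm loc}$ function on an open subset of $B$.
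\end{lemma}

\begin{proof}
Clearly $V$ is closed. Near $p\in V$, after a rotation of $x=(x',x^n)$, we have $E=\{x^n<h(x',t)\}$. The function $w:=\partial_th$ vanishes at $p$, and $w\ge0$ by monotonicity. Equation \eqref{eq:pmc} reads
\[
A^{il}(x',h,Dh)\,h_{il}+A^0(x',h,Dh)+F\big(x',h,t,X(x',h,Dh)\big)=0,
\]
with $(A^{il})$ positive definite. Only $F$ depends explicitly on $t$. Differentiating in $t$ therefore gives
\[
A^{il}w_{il}+c^iw_i+c^0w=-\partial_tF\le0
\]
with continuous coefficients. As $w\ge0$, the inequality persists when $c^0$ is replaced by $\min(c^0,0)$. The strong maximum principle \cite[Theorem 3.5]{GT} gives $w\equiv0$ near $p$. Thus $V$ is open. Being a properly embedded hypersurface tangent to $e$, it is a union of vertical lines.

At $p\in\partial E\setminus V$ the vertical line crosses $\partial E$ transversally. By monotonicity it lies in $E$ above $p$ and outside $\overline E$ below $p$, so it meets $\partial E$ only once. The implicit function theorem gives the last assertion.
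\end{proof}

\begin{corollary}[Interior estimate]\label{cor:interior}
If $f\in C^2(\overline{B_1})$, $E_f$ is a $\Lambda$-solution and $|f|\le\Lambda$, then $\|f\|_{C^{3,\alpha}(B_{1/2})}\le C(n,\alpha,\Lambda)$.
\end{corollary}

\begin{proof}
Suppose that $|Df_j(x_j)|\to\infty$ for such functions $f_j$ and points $x_j\in B_{3/4}$. By Proposition \ref{prop:radius} and Lemma \ref{lem:compact}, a subsequence of $E_{f_j}$ converges to a monotone $\Lambda$-solution. Its boundary lies in $\{|t|\le\Lambda\}$ and has a vertical tangent, contradicting Lemma \ref{lem:vertical}. So $Df$ is uniformly bounded on $B_{3/4}$. The curvature bound in Proposition \ref{prop:radius} then bounds $D^2f$ there, and the Schauder estimates apply as in Lemma \ref{lem:compact}.
\end{proof}

\section{The regularized Dirichlet problem}
\label{sec:bvp}

We return to $M$. Fix a smooth nondecreasing function $\zeta$ with compactly supported derivative such that $\zeta(t)=t$ for $|t|\le C_0$. The graph of any $f$ as in Lemma \ref{lem:height} satisfies \eqref{eq:pmc} with
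\begin{equation}\label{eq:Freg}
F(x,t,X)=F_{sK}(x,X)+u(x)\,\zeta(\epsilon t).
\end{equation}
Every point of $M$ has a coordinate ball on which these pairs $(\gamma,F)$ are $\Lambda$-bounded, with $\Lambda$ independent of $\epsilon\in(0,1]$ and $|s|\le1$.

\begin{proposition}\label{prop:bvp}
Let $0<\sigma<\rho_0$, $0<\epsilon\le1$ and $\Omega=M_\sigma$. Then \eqref{eq:bvp} with $s=1$ has a solution $f\in C^{3,\alpha}(\overline\Omega)$.
\end{proposition}

\begin{proof}
\emph{A priori estimate.} Let $f\in C^2(\overline\Omega)$ solve \eqref{eq:bvp} for some $s\in[0,1]$. Constants may depend on $\sigma$ and $\epsilon$, but not on $f$ or $s$. Lemma \ref{lem:height} gives $|f|\le C\dist(\cdot,\partial\Omega)$. Cover $\overline\Omega$ by finitely many of the coordinate balls above. For a fixed small $c>0$, each $x_0\in\Omega$ is the centre, in one of these charts, of a closed ball in $\Omega$ of radius $\lambda=c\dist(x_0,\partial\Omega)\le1$. The functions $\lambda^{-1}f(x_0+\lambda\,\cdot)$ are uniformly bounded on $B_1$, so Corollary \ref{cor:interior} gives $|df(x_0)|\le C$. The global H\"older estimate for the gradient \cite[Theorem 13.7]{GT} turns this $C^1$ bound into
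\begin{equation}\label{eq:apriori}
\|f\|_{C^{1,\beta}(\overline\Omega)}\le C
\end{equation}
for some $\beta\in(0,\alpha]$ independent of $f$ and $s$.

\emph{Existence.} Given $v\in C^{1,\beta}(\overline\Omega)$, form $W$ and $a^{ij}$ from $v$. Let $\Phi(v)\in C^{2,\beta}(\overline\Omega)$ be the unique solution $f$ of the linear problem
\[
\frac1W\Big(a^{ij}\nabla_{ij}f+(n-1+W^{-2})\langle d\log u,df\rangle\Big)-\epsilon uf=a^{ij}k_{ij},\qquad f|_{\partial\Omega}=0 .
\]
By linear Schauder theory \cite[Theorems 6.6 and 6.14]{GT}, $\Phi$ is a well defined, continuous and compact map of $C^{1,\beta}(\overline\Omega)$ into itself. Such a map has a fixed point provided that the solutions of $f=s\Phi(f)$, $s\in[0,1]$, form a bounded set \cite[Theorem 11.3]{GT}. By \eqref{eq:operator} these solve \eqref{eq:bvp}, so they obey \eqref{eq:apriori}. The fixed point lies in $C^{3,\alpha}(\overline\Omega)$ by elliptic regularity \cite[Theorem 6.19]{GT}.
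\end{proof}

\section{The geometric solution}
\label{sec:geometric}

Let $\Omega_m$ be any exhaustion of $M$ by precompact domains, let $0<\epsilon_m\to0$, and let $f_m\in C^2(\Omega_m)\cap C^0(\overline{\Omega_m})$ satisfy
\begin{equation}\label{eq:sequence}
\J(f_m)=\epsilon_mf_m\ \text{ in }\Omega_m,\qquad f_m=0\ \text{ on }\partial\Omega_m .
\end{equation}

\begin{theorem}[cf.\ {\cite[Theorem 5.1]{Meco}}]\label{thm:main}
Let $3\le n\le7$, $\alpha\in(0,1)$ and $0<\tau<n$. Let $(M^n,g,K)$ be $C^{2,\alpha}_\tau$ asymptotically anti-de Sitter and let $u$ be a warping factor. Then sequences as in \eqref{eq:sequence} exist. For each of them, a subsequence of $E_{f_m}$ converges to an open set $E\subset M\times\R$ with the following properties.
\begin{enumerate}
\item[(i)] $\Gamma=\partial E$ is a properly embedded $C^{3,\alpha}$ hypersurface, and $H=\tr_\Gamma\overline K$ for the normal pointing out of $E$. Each component of $\Gamma$ is a graph or a cylinder. The graphical components together form the graph of a function $f$ on an open set $U\subset M$.
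\item[(ii)] One component of $U$ is the complement of a compact set, and on it $f\in C^{3,\alpha}_{\tau+1}$.
\item[(iii)] $\partial U$ is the disjoint union of closed $C^{3,\alpha}$ hypersurfaces $\partial^+U$ and $\partial^-U$, possibly empty, and $f(x)\to\pm\infty$ as $x\to\partial^\pm U$. For the metric $g$ and the normal pointing out of $U$,
\[
H_{\partial^\pm U}=\pm\tr_{\partial^\pm U}K .
\]
\item[(iv)] For some $T>0$, the set $\Gamma(f)\cap\{\pm t>T\}$ is a graph over $\partial^\pm U\times\{\pm t>T\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The limit.} Proposition \ref{prop:bvp} provides a sequence as in \eqref{eq:sequence}. Given any such sequence, cover $M$ by countably many small coordinate balls, each rescaled to $B_1$. Over each ball and for large $m$, the set $E_{f_m}$ is a $\Lambda$-solution for \eqref{eq:Freg}, with $\Lambda$ independent of $m$. Proposition \ref{prop:radius}, Lemma \ref{lem:compact} and a diagonal argument give a subsequence converging to a monotone regular set $E$. Since $\zeta(\epsilon_mt)\to0$ locally uniformly, $\Gamma=\partial E$ satisfies $\widehat H=F_K(x,X)$, which is \eqref{eq:jang}. Lemma \ref{lem:vertical} now gives (i). Over each ball, the bound $r_E\ge c\,d$ holds at all heights $t$.

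\emph{Decay.} By Lemma \ref{lem:height}, over $\{\rho<\rho_0\}$ the set $E$ contains $\{t>\psi\}$ and misses $\{t<-\psi\}$. Each vertical line there meets $\Gamma$ in a nonempty bounded set. Hence $\{\rho<\rho_0\}\subset U$, and $|f|\le\psi$ on this connected set. The component of $U$ containing it has compact complement.

On the balls \eqref{eq:ball}, the function $\tilde f(y):=\lambda^{-1}f(x_0+\lambda y)$ is $O(\lambda^\tau)$. By \eqref{eq:F} and \eqref{eq:scaled}, the rescaled pairs $(\gamma,\lambda F_K)$ are $\Lambda$-bounded uniformly for small $\lambda$. So Corollary \ref{cor:interior} bounds $\tilde f$ in $C^{3,\alpha}(B_{1/2})$. By \eqref{eq:operator}, we may then read $\lambda u\J(f)=0$ as a uniformly elliptic linear equation for $\tilde f$ on $B_{1/2}$. Its coefficients are bounded in $C^{1,\alpha}$, and its right hand side $\lambda a^{ij}k_{ij}$ is $O(\lambda^\tau)$ in $C^{1,\alpha}$. The Schauder estimates give $\|\tilde f\|_{C^{3,\alpha}(B_{1/4})}=O(\lambda^\tau)$. As $x_0$ is arbitrary, this proves (ii).

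\emph{Blow-up.} The translates $E-\mu e$ solve the same equation as $E$ and obey the same bounds on the graphical radius, so Lemma \ref{lem:compact} applies to them. As $\mu\to\infty$ they increase to a set invariant under vertical translation, and every subsequential limit agrees with this set almost everywhere. Regular sets that agree almost everywhere are equal. Hence the whole family converges:
\[
E-\mu e\to D\times\R\qquad(\mu\to\infty),
\]
where $D\subset M$ is open with $C^{3,\alpha}$ boundary. This boundary satisfies \eqref{eq:mots} for the normal pointing out of $D$. It is compact, because $\Gamma\cap\{t>\psi(\rho_0)\}$ lies over $\overline{M_{\rho_0}}$.

Choose a tubular neighbourhood $\partial D\times(-1,1)$ with coordinates $(y,z)$, in which $D=\{z<0\}$. The convergence shows that for large $T$,
\[
\Gamma\cap\{t>T\}=\{z=h(y,t):y\in\partial D,\ t>T\},
\]
with $E$ on the side $z<h$ and $h\to0$ uniformly as $t\to\infty$. For each component $S$ of $\partial D$, the sheet over $S\times(T,\infty)$ is connected. By Lemma \ref{lem:vertical}, either it lies in a cylindrical component of $\Gamma$, or it lies in $\Gamma(f)$ and $\partial_th>0$ on it. Let $\partial^+U$ be the union of the components $S$ of the second kind. Then (iv) holds for the upper sign.

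For such an $S$ and $y\in S$, the function $h(y,\cdot)$ increases strictly to $0$. So $U$ contains $S\times(-\eta,0)$ for some $\eta>0$, and $f(y,z)\to+\infty$ uniformly as $z\uparrow0$. On the other hand $U$ misses $S\times[0,1)$, since over this set $E$ has no points with $t>T$. Thus $U=D$ near $S$. It follows that $S\subset\partial U$ and that $H_S=\tr_SK$ for the normal pointing out of $U$.

The same argument for $(-K,-f_m)$ defines $\partial^-U$ and proves the statements with the lower sign. The two sets are disjoint because $f$ has different limits on them. Finally, let $x_j\in U$ tend to $x\in\partial U$. Then $|f(x_j)|\to\infty$, since $\Gamma(f)$ is closed by Lemma \ref{lem:vertical}. By (iv) and $h\to0$ we get $x\in\partial^+U\cup\partial^-U$. This completes (iii).
\end{proof}

\begin{remark}\label{rem:sharp}
Data with $\tau\ge n$ satisfy the hypotheses for every $\tau'\in(0,n)$. So the theorem holds for them with $f\in C^{3,\alpha}_{\tau'+1}$ in (ii). The rate $\tau+1$ itself can fail, as the following example shows.

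Take $(M,g)=(\mathbb H^n,b)$, $u=\rho^{-1}$ and $K=\rho^\tau b$ with $\tau\ge n$, and suppose that (i)--(iii) hold. A closed hypersurface $S$ has $|H_S|>n-1>|\tr_SK|$ at a point farthest from the origin, so $U=M$. By the strong maximum principle there is at most one entire solution tending to zero, so $f$ is a function of $r=|x|$. Here $\gamma=\delta$, and with $X=\xi(r)\partial_r$ the equation $\widehat H=F_K$ becomes
\[
r^{1-n}(r^{n-1}\xi)'=(n-\xi^2)\big(\rho^{\tau-1}-r\xi/\rho\big).
\]
The right hand side is positive wherever $\xi\le0$, so $\xi\ge0$. Consequently
\[
(r^{n-1}\rho^{-n}\xi)'=r^{n-1}\rho^{-n}\big((n-\xi^2)\rho^{\tau-1}+r\xi^3/\rho\big)\ge r^{n-1}\rho^{\tau-n-1}.
\]
Near infinity this gives $\xi\ge c\rho^n$ if $\tau>n$, and $\xi\ge c\rho^n|\log\rho|$ if $\tau=n$. But (ii) would imply $\xi\le|\partial_rf|=O(\rho^\tau)$.
\end{remark}

\appendix

\section{Monotone perimeter minimizers in Euclidean space}
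\label{app}

Call a set of locally finite perimeter in $\R^{n+1}$ \emph{minimizing} if no compactly supported change lowers its perimeter, and neither it nor its complement is a null set. Sets are identified up to null sets. The following facts are due to Fleming, De Giorgi, Almgren, Simons and Federer; see \cite[Chapters 9--11 and 17]{Giusti}.

\begin{theorem}\label{thm:classical}
If $E\subset\R^{n+1}$ is minimizing, then for some $\lambda_j\to0$ the sets $\lambda_jE$ converge in $L^1_{\rm loc}$ to a minimizing cone $\mathcal C$. If $\mathcal C$ is a half-space, then so is $E$. A minimizing cone is a half-space when $n\le6$, and its boundary is a smooth embedded minimal hypersurface away from the vertex when $n=7$.
\end{theorem}

The next lemma is a form of De Giorgi's extension of the Bernstein theorem \cite{DeGiorgi}. We include its proof.

\begin{lemma}\label{lem:bernstein}
If $n\le7$, every monotone minimizing set $E\subset\R^{n+1}$ is a half-space.
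\end{lemma}

\begin{proof}
By Theorem \ref{thm:classical} we need only show that $\mathcal C$ is a half-space when $n=7$. The cone is monotone, so its outward normal satisfies $w:=-\langle\nu,e\rangle\ge0$. On a minimal hypersurface with second fundamental form $A$ one has $\Delta\nu=-|A|^2\nu$. Since $w$ is homogeneous of degree zero,
\[
\Delta_\Sigma w=-|A|^2w\le0\qquad\text{on the closed manifold }\Sigma:=\partial\mathcal C\cap S^7 .
\]
Hence $w$ is constant on each component of $\Sigma$, and $|A|^2w=0$.

If $w>0$ on some component, that component is an equator. There is then no other component, because a closed minimal hypersurface of the sphere cannot lie in an open hemisphere: linear functions have mean zero on it. If instead $w\equiv0$, then $\mathcal C$ is invariant under vertical translation, so $\partial\mathcal C$ is smooth at the vertex as well. In both cases $\mathcal C$ is a half-space.
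\end{proof}

\end{document}
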